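\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\HoYLF}{\text{LiHo}_x\text{Y}_{1-x}\text{F}_4}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Vanishing Residual Entropy of the Dilute Dipolar Ising Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the dipolar Ising model used to describe $\HoYLF$ has no
residual entropy at any concentration $x$. Specific heat
measurements~\cite{Quilliam2007} and Monte Carlo
simulations~\cite{Snider2005} had both indicated a residual entropy that
grows with dilution. We find instead that the entropy per site tends to
zero as $T\to0$, with the thermodynamic limit taken first. The convergence
is uniform over all arrangements of the ions, all longitudinal fields and
all exchange interactions of a given finite range. The integral of $C/T$ in
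this model is therefore exactly $R\ln2$, whether or not the spins freeze
into a glass.
\end{abstract}

\maketitle

Classical magnets need not obey the third law of thermodynamics.
Frustration can leave exponentially many ground states, as in the
triangular antiferromagnet~\cite{Wannier1950}, and random dilution of a
short-range magnet always leaves some spins free. Aizenman and Lieb made
the relation between such degeneracy and the limiting entropy
precise~\cite{Aizenman1981}, and Radin showed that the entropy vanishes for
generic short-range interactions~\cite{Radin1989}. A generic statement,
however, decides nothing about a given Hamiltonian. The case of $\HoYLF$ is
of particular interest, since its couplings are known and its disorder is
discrete: each rare-earth site either carries a moment or does not.

Early calorimetry at $x=0.045$ recovered only a small part of the entropy
$R\ln2$~\cite{Reich1990,Ghosh2003}. Quilliam \emph{et al.}\ recovered much
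more, but still inferred residual entropies of $0.21R$ at $x=0.045$ and
$0.31R$ at $x=0.018$~\cite{Quilliam2007}. They noted the same trend in the
simulations of Snider and Yu~\cite{Snider2005}, who reported a positive
zero-temperature entropy and no glass transition for dilute Ising dipoles
on a cubic lattice.

Later simulations support a spin glass
phase~\cite{Tam2009,Alonso2010} that survives as
$x\to0$~\cite{Andresen2014}. Susceptibility measurements also indicate
freezing~\cite{Quilliam2012}, although the response has been reported to
depend on the thermal contact of the sample~\cite{Schmidt2014}. Glassy
order is compatible with a residual entropy, so these results leave the
third law open. There is numerical evidence that the full entropy is
released in related dipolar models~\cite{Melko2004,Fernandez2009}, but we
know of no proof for a randomly diluted lattice at fixed $x$.

In this letter we prove the third law for every pattern of dilution. Take a
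box of $N^3$ sites $r=(y,\gamma j)$, where $y\in\mathbb Z^2$,
$j\in\mathbb Z$ and $\gamma>0$. An arbitrary subset of the sites carries
spins $\sigma_r=\pm1$, and $\sigma_r=0$ elsewhere. With $k_B$ and the
dipolar constant set to 1, the Hamiltonian is
\begin{equation}\label{Ham}
\ham=\frac12\sum_{r\ne r'}J(r-r')\sigma_r\sigma_{r'}+\sum_Z V_Z(\sigma_Z),
\end{equation}
where $J(r)=(|r|^2-3z^2)/|r|^5$. The $V_Z$ are arbitrary real functions of
the spins in sets $Z$ of diameter at most $r_0$. They include exchange and
site-dependent longitudinal fields. The Ho sites of LiHoF$_4$ lie on a grid
with spacings $a/2$, $a/2$ and $c/4$, so Eq.~(\ref{Ham}) contains the
standard model of the material~\cite{Biltmo2008}. Let $S(T)$ be the entropy
of its Gibbs distribution.

\emph{Theorem.} For every $s>0$ there are $T_0>0$ and $N_0$, depending only
on $s$, $\gamma$ and $r_0$, such that
\begin{equation}\label{Main}
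S(T)\le sN^3\qquad(0<T\le T_0,\ N\ge N_0)
\end{equation}
for every set of occupied sites and every choice of the $V_Z$.

The starting point, due to Efros and Shklovskii~\cite{Efros1975}, is that
long-range forces constrain which soft excitations can coexist. Here the
excitations may be collective and arbitrarily large, so we work with their
entropy. A residual entropy would produce two distant slabs that fluctuate
independently at almost no cost in energy (Lemma~1). Each slab would then
excite nearly every Fourier mode of the field between them (Lemma~2), and
two such fields cannot avoid interacting.

Lemma~1 is related to results on zero rectangles in low-rank
matrices~\cite{Lovett2013,Hunter2024} and to decompositions into
near-product measures~\cite{Eldan2020}. Lemma~2 uses Brockett's
flow~\cite{Brockett1991} and the Szeg\H{o} bound of prediction
theory~\cite{Helson1958}. The length scale is chosen by an entropy
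decrement argument~\cite{Tao2016}. We derive the forms that we need. Below,
$S(\nu)$ is the Shannon entropy of a distribution $\nu$, and $I(P)$ is the
mutual information between the two variables of a joint distribution $P$.

\emph{Lemma 1.} Let $X$ and $Y$ be finite sets, and suppose that
\[
c(a,b)=c_1(a)+c_2(b)+M(a,b)\ge0
\]
on $X\times Y$, where the real matrix $M$ has rank at most $D$ and entries
bounded by $M_0$. Let $P$ be supported where $c\le\epsilon$, with
$\epsilon>0$. For every $\alpha\ge3$ there are distributions $\nu_1$ on $X$
and $\nu_2$ on $Y$ such that $c$ has mean at most $3\epsilon$ under their
product, and
\begin{equation}\label{Loss}
\begin{split}
S(\nu_1)+S(\nu_2)\ge{}&S(P)-\alpha I(P)\\
&-(6D/\alpha)\ln(2+2M_0/\epsilon).
\end{split}
\end{equation}

\emph{Proof.} For a distribution $\rho$ supported where $c\le\epsilon$, let
$m(\rho)$ be the mean of $c$ under the product of the marginals of $\rho$.
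Choose $\rho$ to maximize
\[
\Psi(\rho)=S(\rho)-\alpha I(\rho)-(6D/\alpha)\ln[m(\rho)+\epsilon],
\]
and let $\nu_1,\nu_2$ be its marginals. Since $m(\rho)\ge0$ and
$m(P)\le\epsilon+2M_0$, the inequality $\Psi(\rho)\ge\Psi(P)$ gives
Eq.~(\ref{Loss}).

To bound $m=m(\rho)$, replace $\rho$ by $\rho(1+tf)$ with $\E_\rho f=0$.
The marginals are multiplied by $1+t\phi$ and $1+t\psi$, where
$\phi=\E_\rho(f|a)$ and $\psi=\E_\rho(f|b)$. Write
$M[\phi,\psi]=\sum_{a,b}\nu_1\nu_2\,\phi\psi M$ and
$\lambda=6D/[\alpha(m+\epsilon)]$. The second derivative of $\Psi$ at $t=0$
is nonpositive. Dropping its nonnegative term proportional to $(dm/dt)^2$,
we obtain
\begin{equation}\label{Second}
(1+\alpha)\E_\rho f^2\ge\alpha\,\E_\rho(\phi^2+\psi^2)
-2\lambda M[\phi,\psi].
\end{equation}
The singular value decomposition of $\rho$ reads
\[
\rho=\nu_1\nu_2\Big[1+\sum_i\rho_i\,\phi_i(a)\psi_i(b)\Big],
\qquad 0<\rho_i\le1,
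\]
with orthonormal families $\phi_i$ and $\psi_i$ of mean zero. Put
$M_{ii'}=M[\phi_i,\psi_{i'}]$. The choice $f=\phi_i+\psi_i$ in
Eq.~(\ref{Second}) gives $\lambda M_{ii}\ge(\alpha\rho_i-1)/(1+\rho_i)$.
Thus $M_{ii}\ge0$ when $\rho_i>1/\alpha$.

Now take unit vectors $\phi,\psi$ in the spans of the modes with
$\rho_i\le1/\alpha$. The Gram matrix of each pair $\phi_i,\psi_i$ under
$\rho$ has eigenvalues $1\pm\rho_i$. Inverting these matrices gives an $f$
with conditional means $\phi,\psi$ and with
$\E_\rho f^2\le2\alpha/(\alpha-1)$. Equation~(\ref{Second}) then gives
$-\lambda M[\phi,\psi]\le2\alpha/(\alpha-1)\le3$. On these modes
$(M_{ii'})$ therefore has norm at most $3/\lambda$. Its rank is at most
$D$, so its diagonal entries have absolute sum at most $3D/\lambda$.
Consequently
\[
m-\epsilon\le m-\E_\rho c=-\sum_i\rho_iM_{ii}
\le\frac{3D}{\alpha\lambda}=\frac{m+\epsilon}2,
\]
which is $m\le3\epsilon$. $\square$

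We next describe the field emitted by a slab of $L$ layers of $W\times W$
sites. Let $a^{(j)}$ be the spins in layer $j$, with $j=0$ at the emitting
face. For an integer $g$, consider the $D=g^2W^2$ wave vectors
$k\in(2\pi/W)\mathbb Z^2$ in $[-\pi g,\pi g)^2$. They fill $g^2$ Brillouin
zones, so
\[
(Uu)_k=D^{-1/2}\sum_ye^{ik\cdot y}u_y
\]
defines an isometry $U$. Let $\Omega$ be the diagonal matrix with entries
$\gamma|k|$. Its norm is at most $\omega=\sqrt2\pi\gamma g$. The vector of
emitted amplitudes is
\begin{equation}\label{Amp}
F(a)=\sum_{j=0}^{L-1}e^{-j\Omega}Ua^{(j)}.
\end{equation}
We fix $\theta=1/100$ from here on.

\emph{Lemma 2.} For every $s\in(0,1)$ there are $\delta>0$ and $g$,
depending only on $s$ and $\gamma$, with the following property. Tile the
slab by cubes $q$ of side $\ell$, where $W\ge L$ and $L$ is sufficiently
large in terms of $s$, $\gamma$ and $\ell$. Let $\nu$ be a distribution of
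$a$ under which cube $q$ takes at most $e^{m_q}$ configurations. Suppose
that $m_q\ge s\ell^3$ for all but a fraction $\theta/4$ of the cubes, and
that
\begin{equation}\label{Additive}
S(\nu)\ge\sum_qm_q-\delta W^2L.
\end{equation}
Then the covariance matrix of $F$ has at most $2\theta D$ eigenvalues below
$e^{-3\omega L}$.

\emph{Proof.} Choose $\kappa\in(0,1)$ with $3\kappa^{\theta/4}<s\theta/10$,
and put $\delta=\kappa^3s\theta/10$. Choose $g\ge100$ so that
$\zeta=(e^{\gamma\sqrt g}-1)^{-2}$ satisfies $3\zeta\le\kappa^4$. In this
proof $\|\cdot\|$ is the Hilbert--Schmidt norm. The symbols $O$ and $o$
refer to $L\to\infty$ at fixed $s,\gamma,\ell$, uniformly in $W$ and $\nu$.

Suppose that the conclusion fails. Fewer than $\theta D$ modes have
$|k|<\sqrt g$. There is therefore a subspace $\mathcal Q$ of dimension at
least $\theta D$, supported on $|k|\ge\sqrt g$, on which
$\operatorname{Var}(u^\dagger F)\le e^{-3\omega L}|u|^2$. Let $Q_t$ be the
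orthogonal projection onto $e^{-t\Omega}\mathcal Q$, and put
$R_j=U^\dagger Q_jU$. This is a matrix on the sites of one layer, and
$0\le R_j\le1$.

First we show that $R_j$ nearly annihilates the unpredictable part of layer
$j$. A unit vector $v$ in the range of $Q_j$ equals $e^{-j\Omega}u$, with
$u\in\mathcal Q$ and $|u|\le e^{\omega L}$. By Eq.~(\ref{Amp}),
$u^\dagger F$ is the sum of $v^\dagger Ua^{(j)}$, a function of the earlier
layers, and a contribution from the later layers. Summed over an
orthonormal basis of vectors $v$, the squared moduli of these last
contributions are at most $\zeta W^2$. Let $\tilde a$ be $a^{(j)}$ minus
its conditional mean given the earlier layers and any further spins. Since
a conditional mean is the best predictor in mean square,
\begin{equation}\label{Predict}
\E\,\tilde a^\dagger R_j\tilde a\le2De^{-\omega L}+2\zeta W^2
\le\kappa^4W^2.
\end{equation}

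Next we show that $R_j$ is locally translation invariant. The projections
obey $\dot Q=-(1-Q)\Omega Q-Q\Omega(1-Q)$, so that
\[
\|\dot Q\|^2=\|[Q,\Omega]\|^2=-\frac{d}{dt}\tr(Q\Omega).
\]
Hence $\int_0^\infty\|\dot Q\|^2dt\le\omega D$. Using
$\|[Q_j,\Omega]\|\le\|[Q_t,\Omega]\|+2\omega\|Q_j-Q_t\|$ for
$j\le t\le j+1$, we find
\begin{equation}\label{Flow}
\sum_j\big(\|Q_{j+1}-Q_j\|^2+\|[Q_j,\Omega]\|^2\big)=O(D).
\end{equation}
Extend $R_j$ periodically. For a fixed displacement $w$,
\begin{gather*}
R_j(y,y+w)=\sum_pe^{ip\cdot y}\chi_j(p),\\
\chi_j(p)=D^{-1}\sum_k(Q_j)_{k-p,k}\,e^{ik\cdot w}.
\end{gather*}
The Cauchy--Schwarz inequality and $\|Q_j\|^2\le D$ give
$\sum_p|\chi_j(p)|^2\le1$. If $|p|\ge L^{-1/8}$, the modes with
$\big||k|-|k-p|\big|\le L^{-1/4}$ lie in a strip of width $O(L^{-1/8})$,
which contains $O(DL^{-1/8})$ modes. For the other modes the entries of
$Q_j$ are controlled by those of the commutator. Applying Cauchy--Schwarz
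to the two groups separately gives
\[
\sum_{|p|\ge L^{-1/8}}|\chi_j(p)|^2
=O\Big(L^{-1/8}+\frac{L^{1/2}}{D}\|[Q_j,\Omega]\|^2\Big).
\]
By Eq.~(\ref{Flow}), the average of this over $j$ is $o(1)$. At most $4g^2$
values of $p$ coincide modulo $2\pi$, so these terms contribute $o(1)$ to
$R_j(y,y+w)$ in mean square over $(y,j)$. The sum of the remaining terms
changes by $o(1)$ in mean square under a unit shift of $y$. Thus
$R_j(y,y+w)$ changes by $o(1)$ in mean square under a unit shift of $y$,
and by Eq.~(\ref{Flow}) also under a unit shift of $j$. For $w=0$ we have
$\chi_j(0)=D^{-1}\tr Q_j\ge\theta$. If $\tau_q\in[0,1]$ denotes the average
of $R_j(y,y)$ over the cube $q$, the mean of $\tau_q$ is therefore at least
$\theta-o(1)$.

Order the sites by layer, and lexicographically within each layer. We claim
that all but a fraction $o(1)$ of the cubes satisfy
\begin{equation}\label{Szego}
u^\dagger(R_j+\kappa)u\ge\tfrac12\kappa^{1-\tau_q}|u_i|^2
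\end{equation}
whenever $u$ is supported in a layer $j$ of $q$ and vanishes before the
site $i$. Otherwise, along a sequence with $L\to\infty$, we could pick
offending cubes around which the shift differences above tend to zero on
every fixed neighborhood. Move these cubes to the origin and pass to a
subsequence. Their $\ell$ matrices $R_j$ then converge entrywise to a
single convolution on $\mathbb Z^2$, whose symbol $\hat R(k)\in[0,1]$ has
zone average $\tau=\lim\tau_q$. Writing $\langle\cdot\rangle$ for the zone
average,
\[
\big\langle|\hat u|^2(\hat R+\kappa)\big\rangle
\ge e^{\langle\ln|\hat u|^2\rangle+\langle\ln(\hat R+\kappa)\rangle}
\ge|u_i|^2\kappa^{1-\tau}.
\]
The last step uses Jensen's formula in each of the two variables of
$\hat u$, and $\ln(\hat R+\kappa)\ge(1-\hat R)\ln\kappa$. The quadratic
forms in Eq.~(\ref{Szego}) have fixed dimension and are bounded below by
$\kappa$, so their ratios to the limiting form tend uniformly to 1. This
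contradicts the choice of cubes and proves the claim.

Call a cube good if it satisfies Eq.~(\ref{Szego}), $\tau_q\ge\theta/2$ and
$m_q\ge s\ell^3$. The good cubes form a fraction at least
$\theta/2-\theta/4-o(1)\ge\theta/5$.

It remains to remove the entries of $R_j$ that join different cubes. Select
each cube independently with probability $\kappa^3$. Let $G$ be the
restriction of $R_j+\kappa$ to the selected sites of layer $j$, and let
$G^0$ keep only the entries within cubes. Define
\[
d_i(G)=\min\{u^\dagger Gu:\ u_i=1,\ u_{i'}=0\text{ for }i'<i\}.
\]
These are Schur complements, so $\prod_id_i(G)=\det G$. Restricting $u$ to
one cube shows that $d_i(G)\le d_i(G^0)$. Along the segment from $G^0$ to
$G$ all matrices are at least $\kappa$, and the first derivative of
$\ln\det$ vanishes at $G^0$. Taylor's theorem gives
\[
\sum_i\ln\frac{d_i(G^0)}{d_i(G)}\le\frac{\|G-G^0\|^2}{2\kappa^2}.
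\]
Averaged over selections, $\|G-G^0\|^2$ is at most
$\kappa^6\|R_j\|^2\le\kappa^6W^2$. On average, therefore, at most
$\kappa^4W^2$ sites of the layer have $d_i(G)<d_i(G^0)/2$. Every other site
in a selected good cube has $d_i(G)\ge\kappa^{1-\theta/2}/4$.

Condition on the unselected cubes and reveal the selected spins in order.
Let $v_i\le1$ be the mean conditional variance of spin $i$ just before it
is revealed, and let $h_i$ be its conditional entropy. Revealing spin $i$
changes the conditional mean of its layer by a vector that vanishes before
$i$ and whose entry at $i$ has mean square $v_i$. These changes are
martingale differences with sum $\tilde a$. Hence
\[
\sum_id_i(G)v_i\le\E\,\tilde a^\dagger G\tilde a .
\]
By Eq.~(\ref{Predict}), the right side averages over selections to at most
$2\kappa^4W^2$. Summing over layers, $\sum v_i$ over the selected good
cubes has average at most
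\[
(8\kappa^{3+\theta/2}+\kappa^4)W^2L\le9\kappa^{3+\theta/2}W^2L.
\]
A $\pm1$ variable of variance $v$ has entropy at most $\sqrt v$, so
$h_i\le\sqrt{v_i}$. By Cauchy--Schwarz, $\sum h_i$ over the selected good
cubes has average at most $3\kappa^{3+\theta/4}W^2L$.

On the other hand, $\sum_{i\in q}h_i\le m_q$ for each selected cube, and
the entropy of the unselected cubes is at most the sum of their $m_q$. By
the chain rule and Eq.~(\ref{Additive}), the nonnegative deficits
$m_q-\sum_{i\in q}h_i$ add up to at most $\delta W^2L$. The same average is
thus at least $(\kappa^3s\theta/5-\delta)W^2L=\kappa^3s\theta W^2L/10$.
This contradicts the choice of $\kappa$. $\square$

\emph{Proof of the theorem.} It suffices to exclude $S(T)>5sN^3$ for small
$s$. Take $\delta$ and $g$ from Lemma~2. We use constants $\alpha\ge3$, an
integer $h\ge32$, and $\eta\in(0,s)$. They are fixed below in this order
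and depend only on $s$ and $\gamma$. After them we choose a number of
scales $j_*$ and a first scale $\ell_1$. The later scales are
$\ell_{j+1}=3hL_j$, where $L_j>r_0$ is a sufficiently large multiple of
$\ell_j$. We choose $T_0$ and $N_0$ last.

We begin by finding a region in which the entropy is evenly spread and
nearly additive. Tile the box, apart from a boundary layer, by nested cubes
of sides $\ell_1,\dots,\ell_{j_*}$. For large $N$ the tiled part has
entropy at least $4s$ per site. Let $\mu$ denote the Gibbs distribution and
its marginals. Draw $\sigma$ from $\mu$ and a site uniformly from the tiled
part, and put
\[
\xi_j=-\ell_j^{-3}\ln\mu(\sigma_q),
\]
where $q$ is the cube of side $\ell_j$ containing that site. Subadditivity
gives $4s\le\E\xi_j\le\ln2$. An overbar will denote the average over the
enclosing cube of side $\ell_{j+1}$. The ratio of $\prod_q\mu(\sigma_q)$ to
the joint probability in that cube has mean at most 1, so
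$\E(\xi_{j+1}-\bar\xi_j)_+\le\ell_{j+1}^{-3}$. Define
\begin{gather*}
\Phi_j=\E[\xi_j+(\xi_j-2s)_+]\in[0,2],\\
w_j=\overline{(\xi_j-2s)_+}-(\bar\xi_j-2s)_+\ge0.
\end{gather*}
The preceding bound implies
\[
\Phi_j-\Phi_{j+1}\ge\E|\bar\xi_j-\xi_{j+1}|+\E w_j-3\ell_1^{-3},
\]
and the left side is at most $2/(j_*-1)$ for some $j<j_*$. Counting
configurations shows that $\xi_{j+1}>\ln2+t$ has probability at most
$\exp(-t\ell_{j+1}^3)$. Since $\E\xi_{j+1}\ge4s$, the event
$3s\le\xi_{j+1}\le1$ has probability at least $3s/4$ for large $\ell_1$.

Take $j_*$ and $\ell_1$ large. By Markov's inequality there is a cube
$\cell$ of side $\ell_{j+1}$ in which, with probability at least $s/2$,
\begin{equation}\label{Event}
2s\le\bar\xi_j\le2,\qquad|\bar\xi_j-\xi_{j+1}|\le\eta,\qquad w_j\le\eta s.
\end{equation}
On this event $w_j=\overline{(2s-\xi_j)_+}$, so at most a fraction $\eta$
of the subcubes have $\xi_j<s$. Write $\ell=\ell_j$, $L=L_j$ and $W=hL$, so
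that $|\cell|=27hW^2L$. Also put
\[
d=30L+1,\qquad n=\pi\gamma gd.
\]

Given the spins outside $\cell$, the energy exceeds its minimum over
$\sigma_\cell$ by more than $e^{-n}$ with probability at most
$2^{|\cell|}\exp(-e^{-n}/T)$. Choose $T_0$ so that this is below $s/4$ at
each of the finitely many scales. We retain those $\sigma_\cell$ that
satisfy Eq.~(\ref{Event}) and lie within $e^{-n}$ of the minimum for at
least one exterior configuration. Their total probability is at least
$s/4$.

Label each retained configuration by the integers
$m_q=\lceil-\ln\mu(\sigma_q)\rceil$ of its subcubes. At most $e^{m_q}$
configurations of $q$ have a given label. Since $\sum m_q\le3|\cell|$,
there are at most $[e(3\ell^3+1)]^{|\cell|/\ell^3}\le e^{\eta|\cell|}$
lists of labels when $\ell_1$ is large. Each retained configuration has
probability at most $\exp(-\sum m_q+2\eta|\cell|)$. Some list is therefore
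shared by at least $\exp(\sum m_q-4\eta|\cell|)$ of them, and we fix this
list.

In the central cube of side $W$ in $\cell$, place two $W\times W\times L$
slabs made of subcubes, one above the other, with $30L$ layers between
them. Call a subcube active if it lies in a slab and is at least
$\theta W/100$ from the lateral faces. Fix all other spins of $\cell$ to
their most frequent joint value among the remaining configurations. Let $a$
and $b$ denote the active spins of the two slabs, extended by zero, and
reset $m_q=0$ for inactive cubes. At least
$\exp(\sum m_q-4\eta|\cell|)$ pairs $(a,b)$ remain. If $27h\eta\le\theta/8$
and $L$ is large, then $m_q\ge s\ell^3$ for all but a fraction $\theta/4$
of the cubes in each slab.

Two kinds of smooth field must now be removed. The first comes from the
spins outside $\cell$. Near the central cube its gradient is $O(1/W)$,
because $|\nabla J|=O(|r|^{-4})$. The second comes from the images of $a$
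or $b$ under nonzero lateral translations in $W\mathbb Z^2$. Up to an
additive constant, each of these fields is harmonic and bounded within a
distance $r_1=\min(1,\gamma)\theta W/100$ of the active sites, with a bound
depending only on $\gamma$.

Cover the active sites by a bounded number of balls of radius $r_1/4$
centered on active sites, and assign each site to one ball. In each ball,
the expansion of such a field in the solid harmonics $(|r|/r_1)^lY_{lm}$
has bounded coefficients. The terms with $l>n$ sum to $O(e^{-n})$. Record
the moments of $a$ and of $b$ against the harmonics with $l\le n$ in each
ball, to precision $e^{-n}$. Record also the exact magnetizations of $a$
and $b$. These are $O(n^2)$ numbers, each with $e^{O(n)}$ possible values
when $L$ is large. There are thus at most $e^{Kn^3}$ records, where $K$
depends only on $\gamma$.

Let $\Gamma$ be the largest set of remaining pairs that share a record, and
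let $X$ and $Y$ be its two projections. Then
\begin{equation}\label{Count}
\ln|\Gamma|\ge\sum_qm_q-\Delta,\qquad\Delta=4\eta|\cell|+Kn^3.
\end{equation}
Over $X\times Y$, the energy in any fixed exterior field varies by only
$O(n^2e^{-n})$. The same is true of the interaction of $a$ with the images
of $b$, as one sees by changing $a$ and $b$ in turn.

We may therefore replace the interaction between the slabs by its periodic
version. The lateral Fourier transform of $J=-\partial_z^2|r|^{-1}$ is
$-2\pi|k|e^{-|k||z|}$. By Poisson summation the periodic interaction equals
\begin{equation}\label{Coupling}
M(a,b)=-F(b)^\dagger\Lambda F(a)
\end{equation}
up to $O(W^6e^{-n})$. Here the layers of each slab are counted from the
face toward the other slab. The matrix $\Lambda$ is diagonal, with entries
$2\pi g^2|k|e^{-\gamma|k|d}$ for $|k|<\pi g$ and zero otherwise. The matrix
$M$ is real and has rank at most $D$, and for large $L$ its entries are
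bounded by $M_0=W^7$.

No $V_Z$ joins the slabs to each other or to the exterior of $\cell$. For
each exterior, the energy on $X\times Y$ is thus a constant plus
$c_1(a)+c_2(b)+M(a,b)$, up to $O(W^6e^{-n})$. The functions $c_1$ and $c_2$
do not depend on the exterior. Normalize $c=c_1+c_2+M$ to have minimum zero
on $X\times Y$. Each pair in $\Gamma$ is nearly optimal for some exterior,
so $c\le\epsilon=W^7e^{-n}$ on $\Gamma$.

Apply Lemma~1 with $P$ uniform on $\Gamma$. By Eq.~(\ref{Count}),
$I(P)\le\ln(|X||Y|/|\Gamma|)\le\Delta$. Hence
\[
S(\nu_1)+S(\nu_2)\ge\sum_qm_q-(1+\alpha)\Delta-12Dn/\alpha.
\]
The two losses, divided by $W^2L$, add up to at most
\[
(1+\alpha)\Big[108h\eta+\frac{K(31\pi\gamma g)^3}{h^2}\Big]
+\frac{372\pi\gamma g^3}{\alpha}.
\]
This is below $\delta$ if we take $\alpha$ large, then $h$ large, and then
$\eta$ small. None of these choices depends on the scales. The entropy of
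each slab is at most the sum of its own $m_q$, so both $\nu_1$ and $\nu_2$
satisfy Eq.~(\ref{Additive}).

Let $\Sigma_1$ and $\Sigma_2$ be the covariance matrices of $F$ under
$\nu_1$ and $\nu_2$. By Lemma~2, $\Sigma_i\ge e^{-3\omega L}\Pi_i$ for
projections $\Pi_i$ of corank at most $2\theta D$. Then
$\Pi_2\Lambda\Pi_1$ differs from $\Lambda$ by a matrix of rank at most
$0.04D$. The disc $0<|k|\le\pi g/4$ contains $[\pi/64+o(1)]D>0.04D$ modes,
on each of which $\Lambda\ge W^{-1}e^{-n/4}$. It follows that
$\Pi_2\Lambda\Pi_1$ has norm at least $W^{-1}e^{-n/4}$.

Let $\tilde M$ be given by Eq.~(\ref{Coupling}) with both amplitudes
centered. Under the product of $\nu_1$ and $\nu_2$,
\begin{equation}\label{Lower}
\E\tilde M^2=\tr(\Lambda\Sigma_1\Lambda\Sigma_2)
\ge\frac{e^{-6\omega L-n/2}}{W^2}\ge\frac{e^{-0.8n}}{W^2}.
\end{equation}
But $\tilde M=c-\E(c|a)-\E(c|b)+\E c$, where $c\ge0$ has mean at most
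$3\epsilon$. Thus $\E|\tilde M|\le12\epsilon$. Since
$|\tilde M|\le4M_0$, we get $\E\tilde M^2\le48W^{14}e^{-n}$. Both $W$ and
$n$ grow linearly with $L$, so this contradicts Eq.~(\ref{Lower}) for large
$L$. $\square$

The proof also covers the periodic Ewald boundary conditions used in
simulations. These change the couplings inside $\cell$ by $O(N^{-3})$,
which is negligible because $N_0$ is chosen last. The exterior field
remains harmonic and obeys the same gradient bound.

For any sequence of samples with Ho concentration tending to $x>0$,
Eq.~(\ref{Main}) gives a sum rule for the specific heat $C_N$ per mole of
Ho:
\begin{equation}\label{SumRule}
\lim_{T\to0}\ \liminf_{N\to\infty}\int_T^\infty\frac{C_N(T')}{T'}\,dT'
=R\ln2.
\end{equation}
No average over disorder is needed. The longitudinal hyperfine coupling
does not affect this result. The substitution $I^z_r\to\sigma_rI^z_r$
factors it out of the partition function, leaving $C_N$ as the electronic
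contribution.

\begin{table}
\caption{\label{EntropyTable} Reported residual entropies $S_0/R$. The
calorimetric values come from a linear extrapolation of $C$ to $T=0$, and
the one at $x=0.167$ uses data from Ref.~\cite{Reich1990}. The simulations
are for a simple cubic lattice. For Eq.~(\ref{Ham}) the exact value is zero
in every case.}
\begin{ruledtabular}
\begin{tabular}{lll}
$x$ & Calorimetry~\cite{Quilliam2007} & Monte Carlo~\cite{Snider2005}\\
\hline
0.018 & 0.31 & \\
0.045 & 0.21 & $(7.9\pm0.3)\times10^{-3}$\\
0.080 & 0.00 & \\
0.12  &      & $(5.6\pm0.3)\times10^{-3}$\\
0.167 & 0.18 & \\
0.20  &      & $(-0.5\pm0.5)\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{EntropyTable} lists the earlier estimates. The model of Snider
and Yu is Eq.~(\ref{Ham}) with $\gamma=1$ and $V_Z=0$, so their positive
intercepts cannot be its zero-temperature entropy. The calorimetric
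deficits likewise cannot be a ground-state entropy of the dipolar Ising
model. They may represent entropy released below the measured range, a loss
of equilibrium, an error in the nuclear subtraction, or terms omitted from
Eq.~(\ref{Ham}).

The theorem also constrains states out of equilibrium and weak quantum
corrections. Let $E_0$ be the minimum of $\ham$. The variational principle
at $T_0$ shows that any distribution or density matrix of the spins obeys
\begin{equation}\label{Robust}
S\le sN^3+(\langle\ham\rangle-E_0)/T_0.
\end{equation}
A state with extensive entropy must therefore have extensive excess energy.
In particular, only $e^{o(N^3)}$ configurations lie within $o(N^3)$ of
$E_0$. If a quantum term of norm at most $\lambda N^3$ is added to $\ham$,
the new Gibbs state has
$\langle\ham\rangle-E_0\le(2\lambda+T\ln2)N^3$. By Eq.~(\ref{Robust}), its
residual entropy per site tends to zero with $\lambda$.

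The dipolar interaction thus removes every extensive degeneracy that
dilution, longitudinal fields or finite-range exchange can create in this
model. The temperature $T_0$ supplied by the proof is extremely small, so
an entropy plateau at accessible temperatures is not excluded. Nor does the
theorem determine the form of $C(T)$ or the existence of a glass
transition. Whatever the low-temperature phase of the dipolar Ising model
of $\HoYLF$ may be, it is not a spin liquid with a residual entropy.

\begin{thebibliography}{99}

\bibitem{Quilliam2007} J.~A. Quilliam, C.~G.~A. Mugford, A.~Gomez,
S.~W. Kycia, and J.~B. Kycia, Phys. Rev. Lett. \textbf{98}, 037203 (2007).

\bibitem{Snider2005} J.~Snider and C.~C. Yu, Phys. Rev. B \textbf{72},
214203 (2005).

\bibitem{Wannier1950} G.~H. Wannier, Phys. Rev. \textbf{79}, 357 (1950).

\bibitem{Aizenman1981} M.~Aizenman and E.~H. Lieb, J. Stat. Phys.
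\textbf{24}, 279 (1981).

\bibitem{Radin1989} C.~Radin, J. Phys. A \textbf{22}, 317 (1989).

\bibitem{Reich1990} D.~H. Reich, B.~Ellman, J.~Yang, T.~F. Rosenbaum,
G.~Aeppli, and D.~P. Belanger, Phys. Rev. B \textbf{42}, 4631 (1990).

\bibitem{Ghosh2003} S.~Ghosh, T.~F. Rosenbaum, G.~Aeppli, and
S.~N. Coppersmith, Nature \textbf{425}, 48 (2003).

\bibitem{Tam2009} K.-M. Tam and M.~J.~P. Gingras, Phys. Rev. Lett.
\textbf{103}, 087202 (2009).

\bibitem{Alonso2010} J.~J. Alonso and J.~F. Fern\'andez, Phys. Rev. B
\textbf{81}, 064408 (2010).

\bibitem{Andresen2014} J.~C. Andresen, H.~G. Katzgraber, V.~Oganesyan, and
M.~Schechter, Phys. Rev. X \textbf{4}, 041016 (2014).

\bibitem{Quilliam2012} J.~A. Quilliam, S.~Meng, and J.~B. Kycia,
Phys. Rev. B \textbf{85}, 184415 (2012).

\bibitem{Schmidt2014} M.~A. Schmidt, D.~M. Silevitch, G.~Aeppli, and
T.~F. Rosenbaum, Proc. Natl. Acad. Sci. U.S.A. \textbf{111}, 3689 (2014).

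\bibitem{Melko2004} R.~G. Melko and M.~J.~P. Gingras, J. Phys.: Condens.
Matter \textbf{16}, R1277 (2004).

\bibitem{Fernandez2009} J.~F. Fern\'andez and J.~J. Alonso,
arXiv:0903.0453.

\bibitem{Biltmo2008} A.~Biltmo and P.~Henelius, Phys. Rev. B \textbf{78},
054437 (2008).

\bibitem{Efros1975} A.~L. Efros and B.~I. Shklovskii, J. Phys. C
\textbf{8}, L49 (1975).

\bibitem{Lovett2013} S.~Lovett, arXiv:1306.1877.

\bibitem{Hunter2024} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon,
arXiv:2411.13510.

\bibitem{Eldan2020} R.~Eldan, Probab. Theory Relat. Fields \textbf{176},
737 (2020).

\bibitem{Brockett1991} R.~W. Brockett, Linear Algebra Appl. \textbf{146},
79 (1991).

\bibitem{Helson1958} H.~Helson and D.~Lowdenslager, Acta Math. \textbf{99},
165 (1958).

\bibitem{Tao2016} T.~Tao, Forum Math. Pi \textbf{4}, e8 (2016).

\end{thebibliography}

\end{document}
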